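\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bV}{\mathbf V}
\newcommand{\bJ}{\mathbf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\co}{\operatorname{co}}
\allowdisplaybreaks

\title[Extreme Eigenvalues of Random Planar Graphs]{Extreme Eigenvalues of Random Planar Graphs: Rigidity, Large Deviations and Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the edge of the adjacency spectrum of a uniformly random labelled planar graph on $n$ vertices. Earlier results locate its largest eigenvalue up to a factor $2\sqrt2$. We show that this eigenvalue is $\sqrt{c\log n}+\beta+o(1)$ with high probability, for explicit constants $c\approx 2.5295$ and $\beta\approx0.7319$. More generally, for any fixed $\delta>0$, the $j$-th largest and $j$-th smallest eigenvalues are $\pm\sqrt{c\log(n/j)}+\beta+o(1)$, simultaneously for all $j\le n^{1-\delta}$. We also obtain the upper and lower tail large deviations at both edges, and prove that the extreme eigenvectors are concentrated on polylogarithmically many vertices. The proof reduces the spectral edge to three local statistics: degrees, triangle counts and numbers of common neighbors. A cutting argument shows that a single vertex of high degree is cheaper than several vertices sharing their neighbors. The shift $\beta$ is the number of triangles per edge at such a vertex, which we compute from a decomposition of planar networks with marked vertices.
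\end{abstract}

\maketitle

\section{Introduction}

The extreme adjacency eigenvalues of a sparse random graph are often created by a few vertices of exceptional degree. For Erd\H os--R\'enyi graphs this mechanism is well understood. Krivelevich and Sudakov \cite{KS} proved that, at constant average degree, the largest eigenvalue is asymptotic to $\sqrt\Delta$, where $\Delta$ is the maximum degree. Further eigenvalues, other densities and eigenvectors are treated in \cite{ADK,BBK,HM}, and Bhattacharya, Bhattacharya and Ganguly \cite{BBG} found the large deviations in both tails. Less is known when the graph is subject to a global constraint. For uniformly random trees, Addario-Berry, Lugosi and Oliveira \cite{ALO} showed that the largest eigenvalue is $\sqrt\Delta+o(1)$.

This paper concerns the random planar graph $\cP_n$, chosen uniformly from the $g_n$ simple planar graphs on $[n]=\{1,\dots,n\}$. Many of its basic properties were established by McDiarmid, Steger and Welsh \cite{MSW}, and Gim\'enez and Noy \cite{GN} found the asymptotics of $g_n$. McDiarmid and Reed \cite{MR} proved that $\Delta(\cP_n)$ has order $\log n$. After the limiting degree distribution was found in \cite{DGN}, Drmota, Gim\'enez, Noy, Panagiotou and Steger \cite{DGNPS} showed that, with high probability,
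\begin{equation}\label{eq:maxdeg}
\Delta(\cP_n)=c\log n+O(\log\log n),\qquad c\approx2.52946 .
\end{equation}

Write $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ for the adjacency eigenvalues of a graph $G$. The spectral radius of planar graphs has mainly been studied from the extremal side; see \cite{LNW,TT} for the maximizer among graphs of given order, and \cite{Hayes} for an application to Glauber dynamics. Dvo\v r\'ak and Mohar \cite{DM} proved that every planar graph satisfies $\sqrt\Delta\le\lambda_1\le\sqrt{8\Delta}+O(1)$, and that the constant $8$ is optimal. With \eqref{eq:maxdeg} this gives
\[
(1-o(1))\sqrt{c\log n}\le\lambda_1(\cP_n)\le(2\sqrt2+o(1))\sqrt{c\log n}.
\]
We know of no better estimate, so even the first-order behavior of $\lambda_1(\cP_n)$ appears to have been open. Here we determine $\lambda_1(\cP_n)$ up to a vanishing additive error, together with its tails and the rest of the spectral edge. The results are stated in Section~\ref{sec:results} and the proofs are outlined in Section~\ref{sec:ideas}.

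\subsection{Statements of the Main Results}\label{sec:results}

Our constants are expressed through the number $t\approx0.626372$ of Bender, Gao and Wormald \cite{BGW}, which solves
\begin{equation}\label{eq:t}
\frac{1+2t}{(1+3t)(1-t)}\exp\left(-\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2}\right)=2 .
\end{equation}
Set
\begin{equation}\label{eq:y}
N_*=\frac{t(1-t)(6+t)}{2(3+t)(1+3t)}\approx0.07427,\qquad y=\frac{e^{-N_*}}{1-t}-1\approx1.48489,\qquad c=\frac1{\log y}.
\end{equation}
This is the same $c$ as in \eqref{eq:maxdeg}. The new constant is
\begin{equation}\label{eq:beta}
\beta=\frac{y}{64t^3(1+y)}\left[\frac{(1+t)^2(1+3t)(3+23t+6t^2)}{(1+2t)(3+t)}+(1-t)(1+2t)\right]\approx0.7319 .
\end{equation}

\subsubsection{\textbf{The Edge Eigenvalues}}

Our first theorem, proved in Section~\ref{sec:rigid}, locates the eigenvalues at both edges.

\begin{thm}\label{thm:rigid}
For every $\delta\in(0,1)$ there is $C$ such that, with probability tending to one, every $1\le j\le n^{1-\delta}$ satisfies
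\[
\left|\lambda_j(\cP_n)-\sqrt{c\log(n/j)}-\beta\right|+\left|\lambda_{n+1-j}(\cP_n)+\sqrt{c\log(n/j)}-\beta\right|\le\frac{C\log\log n}{\sqrt{\log n}} .
\]
\end{thm}

In particular $\lambda_1-\sqrt\Delta\to\beta$ and $\lambda_1+\lambda_n\to2\beta$ in probability. For random trees both limits are zero.

The two tails are described by a single formula. Define
\[
\cN_\pm(\lambda)=n\,y^{-(\lambda\mp\beta)^2}.
\]

\begin{thm}\label{thm:tails}
Fix $\delta\in(0,1)$. Uniformly for
\begin{equation}\label{eq:range}
\delta\sqrt{\log n}\le\lambda\le\delta^{-1}\sqrt{\log n},
\end{equation}
we have
\begin{align*}
-\log\P(\lambda_1(\cP_n)\le\lambda)&=\cN_+(\lambda)\,e^{O(\log\log n)},\\
-\log\P(\lambda_n(\cP_n)\ge-\lambda)&=\cN_-(\lambda)\,e^{O(\log\log n)}.
\end{align*}
\end{thm}

Thus the upper tail probability, and the logarithm of the lower tail probability, are known up to polylogarithmic factors. For fixed $\varepsilon\in(0,1)$ it follows that
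\begin{align*}
\P\big(\lambda_1(\cP_n)>(1+\varepsilon)\sqrt{c\log n}\big)&=n^{-2\varepsilon-\varepsilon^2+o(1)},\\
\P\big(\lambda_1(\cP_n)\le(1-\varepsilon)\sqrt{c\log n}\big)&=\exp\big(-n^{2\varepsilon-\varepsilon^2+o(1)}\big).
\end{align*}
These are the exponents obtained in \cite{BBG} for sparse Erd\H os--R\'enyi graphs. The extreme eigenvectors are localized in the following sense.

\begin{thm}\label{thm:loc}
For all $j\ge1$ and $\varepsilon>0$ there is $C$ such that, with probability tending to one, every unit eigenvector for $\lambda_j(\cP_n)$ or $\lambda_{n+1-j}(\cP_n)$ has $\ell^2$-norm at most $\varepsilon$ outside some set of at most $(\log n)^C$ vertices.
\end{thm}

Theorems~\ref{thm:tails} and~\ref{thm:loc} are proved in Section~\ref{sec:tails}.

\subsubsection{\textbf{Vertices of High Degree}}

The theorems rest on two estimates for the neighborhood of a vertex $u$, both proved in Section~\ref{sec:degree}. Let $d_u$ be the degree of $u$ and $T_u$ the number of triangles containing it. Planarity gives $T_u\le3d_u$.

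\begin{ppn}\label{ppn:tri}
There are $C,h_0>0$ such that, for all $n,k\ge1$ and $|h|\le h_0$, the vertex $1$ of $\cP_n$ satisfies
\[
\E\left[\one\{d_1=k\}\,e^{h(T_1-\beta k)}\right]\le Ck^Ce^{Ch^2k}y^{-k}.
\]
\end{ppn}

Let $\co(u,v)$ be the number of common neighbors of $u$ and $v$, and let $\tau_r(u)$ be the sum of the $r$ largest of the numbers $\co(u,v)$, $v\ne u$.

\begin{ppn}\label{ppn:co}
For every $r\ge1$ there is $C$ such that, for all $n,M\ge1$,
\[
\E\Big[\one\{\Delta(\cP_n)\le M\}\sum_{u\in[n]}y^{d_u+2\tau_r(u)}\Big]\le CM^Cn .
\]
\end{ppn}

\subsection{Proof Ideas}\label{sec:ideas}

In $\cP_n$ the cost of a star with $m$ edges is exponential in $m$, and so is the cost of a copy of $K_{2,m}$, whose largest eigenvalue is $\sqrt{2m}$. Deciding which structure produces the spectral edge therefore requires a comparison of exponential rates.

\smallskip
\noindent\textsf{Reduction to stars}: We separate the vertices of high degree from a remainder of small norm, as in \cite{KS}. Following \cite{BBG}, we establish the required structure outside an event that is negligible even on the scale of the upper tail. Short cycles cannot be discarded here, since they shift the eigenvalues. We keep them by expanding a Schur complement, and find that a vertex $u$ can be responsible for an eigenvalue above $\lambda$ essentially only if $d_u+\frac32\tau_r(u)+2T_u/\lambda>\lambda^2$. By Proposition~\ref{ppn:co}, a common neighbor costs at least as much as two units of degree, so sharing neighbors does not pay. By Proposition~\ref{ppn:tri}, $T_u\approx\beta d_u$. The condition thus becomes $\sqrt{d_u}+\beta>\lambda$.

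\smallskip
\noindent\textsf{The local estimates}: Deleting $u$ leaves a graph whose blocks have their marked vertices on a common face. This leads to a positive system of $2\times2$ matrix equations which records both $d_u$ and $T_u$. The constant $\beta$ is the slope of its critical curve. For Proposition~\ref{ppn:co} we cut the sphere along $K_{2,m}$ into quadrilaterals, and use the same system to bound the total weight of their possible contents.

\section{Vertices of High Degree: Proofs of Propositions \ref{ppn:tri} and \ref{ppn:co}}\label{sec:degree}

Section~\ref{sec:prelim} collects the enumerative input. The system of equations is derived and solved in Section~\ref{sec:system}, and the rest of the section gives its consequences. The letter $C$ denotes constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$.

\subsection{Preliminaries}\label{sec:prelim}

Generating functions of labelled objects are exponential. Let $G(z)$ count planar graphs and $C^\bullet(z)$ rooted connected planar graphs.

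A \emph{network} is a connected simple graph with two unlabelled poles and labelled internal vertices, which becomes a $2$-connected planar multigraph when a new \emph{root edge} is added between the poles. A network is a parallel composition of an optional edge and a set of \emph{components}, that is, networks with non-adjacent poles whose internal vertices induce a connected graph. Each component is exactly one of the following \cite{Walsh}:
\begin{itemize}
\item a \emph{series network}: a chain of at least two non-series networks;
\item an \emph{$h$-network}: a $3$-connected planar \emph{core} with the root edge removed and every other edge replaced by a network.
\end{itemize}
Let $D(x)$ count networks by internal vertices. Series networks are counted by $S=xD^2/(1+xD)$, and non-series networks with non-adjacent poles by $I=(D-1)/2-S$.

For $\ell\ge2$, let $F_\ell(x)$ count rooted $3$-connected planar maps whose root face has degree $\ell+1$, with weight $x$ for each vertex off the root edge and $D(x)$ for each edge off the root face. Put $F(\zeta)=\sum_\ell F_\ell\zeta^\ell$. A core has two embeddings, so $h$-networks are counted by $F(D)/2$, and
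\begin{equation}\label{eq:D}
\log\frac{1+D}2=S+\frac{F(D)}2 .
\end{equation}

\begin{lem}[\cite{BGW}; {\cite[Sections 2 and 4]{GN}}]\label{lem:known}
We have $g_n\asymp n^{-7/2}\rho^{-n}n!$, where $\rho^{-1}\approx27.2269$ and $\rho$ is the radius of convergence of $G$ and $C^\bullet$. The radius of convergence of $D$ is $R=C^\bullet(\rho)$, and
\[
R=\frac{(1+3t)(1-t)^3}{16t^3}\approx0.038191,\qquad D(R)=\frac{3t^2}{(1-t)(1+3t)}\approx1.09417 .
\]
Each of $G$, $C^\bullet$ and $D$ extends analytically to a $\Delta$-domain in the sense of \cite{FS}. There it equals a linear function plus $O(\eta^{3/2})$, where $\eta$ is the distance to the positive singularity.
\end{lem}

Define
\[
\psi(\zeta)=\frac{x\zeta^2}{1+x\zeta}+F(\zeta),\qquad U(\zeta)=\frac{\zeta}{1+D}-\psi(\zeta),\qquad q=U(D),\qquad \zeta_*=\frac{4t^2}{(1-t)^2(1+3t)} .
\]
The next two lemmas are proved in Appendix~\ref{sec:app}.

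\begin{lem}\label{lem:F}
At $x=R$ we have $F_\ell\asymp\ell^{-5/2}\zeta_*^{-\ell}$, and
\[
q=\frac{16t^3}{(1+3t)^2},\qquad U(\zeta_*)=\frac q{1-t},\qquad U'(\zeta_*)=\frac{q(1-t)}{2t}.
\]
\end{lem}

We call the series $x,S,I,F_2,F_3,\dots$ \emph{atoms}. They have nonnegative coefficients.

\begin{lem}\label{lem:transfer}
Let $f(x)$ be a product of $m$ atoms, where a factor $F_\ell$ is counted $\ell-1$ times. Then, uniformly in $f$ and $n\ge1$,
\[
[z^n]\,zG(z)f(C^\bullet(z))\lesssim(1+m)^{39}f(R)\,n^{-5/2}\rho^{-n}.
\]
\end{lem}

\subsection{Marked Networks}\label{sec:system}

Give a network with poles $u,v$ the additional weight $w^{d_u}s^{T_u}$. Let $a_1(x,w,s)$ count the networks with adjacent poles and $a_0(x,w,s)$ the others.

In a \emph{marked network}, each internal vertex is unmarked or carries a mark of type $0$ or $1$, and a mark of type $j$ has weight $a_j$. The poles are assigned types $i,j\in\{0,1\}$, and every edge with both ends of type $1$ has weight $s$. A marked network is \emph{one-sided} if, with the root edge added, it has an embedding in which one face at the root edge contains all the marks.

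Let $\bK_{ij}$ count one-sided networks, and $\bL_{ij}$ those that are not series networks. Write $\bJ$ for the $2\times2$ all-ones matrix, and
\[
\bV=\operatorname{diag}(1+a_0,a_1),\qquad\bD_{ij}=\frac{D-1}2+\frac{D+1}2s^{ij}.
\]
Networks without marks contribute $\bD$ to $\bK$ and $\bD-S\bJ$ to $\bL$. Hence $\bL=\bD-S\bJ+\bE$, where $\bE$ counts the non-series one-sided networks with at least one mark.

\begin{lem}\label{lem:system}
We have $\bK=\sum_{m\ge0}x^m(\bL\bV)^m\bL$. Moreover, with
\[
\Sigma=\sum_{m\ge1}x^m\big((\bL\bV)^m\bL-(D-S)^{m+1}\bJ\big),\qquad\Theta=\sum_{\ell\ge2}F_\ell\big((\bK\bV)^{\ell-1}\bK-D^\ell\bJ\big),
\]
the following equations hold:
\begin{gather}
\bE_{ij}=\bD_{ij}\Sigma_{ij}+(1+\bD_{ij})\Theta_{ij},\label{eq:E}\\
a_0=e^{N_0}-1,\qquad a_1=we^{N_1},\qquad N_i=x\sum_{j}a_j(\bD_{ij}-S)+\frac x2\sum_ja_j\bE_{ij}.\label{eq:a}
\end{gather}
The two terms of $N_i$ count series networks and $h$-networks, respectively.
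\end{lem}

\begin{proof}
A chain is one-sided exactly when each of its members is. This gives the formula for $\bK$, and shows that $\Sigma$ counts one-sided series networks with at least one mark.

The core of an $h$-network has a unique embedding up to reflection. So an $h$-network with a mark is one-sided exactly when one of the two faces of the core at the root edge contains every marked core vertex and every core edge whose network has a mark, and those networks are one-sided. This face is unique, since the two faces meet only in the root edge and its ends. We take it as the root face. It has no chord, so every core edge off it has weight $D$. Thus $\Theta$ counts the one-sided $h$-networks with a mark.

In any one-sided network the marks lie on a path between the poles, hence in one component. The rest of the network is empty or unmarked, and is otherwise arbitrary. This proves \eqref{eq:E}.

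Let $N_i$ count components with poles $u,v$, where triangles are counted as though the edge $uv$ were present if $i=1$ and absent if $i=0$. The first two equations in \eqref{eq:a} are then the parallel decomposition. Given a component $H$, the vertex $v$ lies in a single block $B$ of $H-u$. For $m\in B\setminus\{v\}$, take the part of $H-u$ hanging from $m$ together with its edges to $u$. This has no edges or is a network with poles $u,m$. In the latter case mark $m$, with type $1$ if $m$ is adjacent to $u$ and type $0$ otherwise. The set $M$ of marks is nonempty, and the only further constraint is that $B$ has an embedding with $M\cup\{v\}$ on one face. A triangle at $u$ either lies in a hanging network or corresponds to an edge of $B$ with both ends of type $1$.

The case $M=\{m\}$ occurs exactly when $H$ is a series network. Then $B$ is an arbitrary non-series network with poles $v,m$, which gives the first term of $N_i$.

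If $|M|\ge2$, then $B$ is $2$-connected, and the cyclic order of $M\cup\{v\}$ on a common face is determined by $B$ up to reversal. Indeed, of the three pairings of four vertices on a facial cycle, the crossing one is the only one that cannot be realized by disjoint paths. Now $B$, with poles $v,m$ and marks $M\setminus\{m\}$, is one-sided exactly when $m$ is next to $v$ in this order. There are two such $m\in M$, which gives the second term.
\end{proof}

Write \eqref{eq:E} and \eqref{eq:a} as $Z=\Phi(Z,w,s)$, where $Z=(a_0,a_1,\bE)$. After substituting $D=1+2S+2I$, the map $\Phi$ is a power series with nonnegative coefficients in $Z,w,s$ and the atoms: the subtracted terms in $\Sigma$ and $\Theta$ just remove the terms free of $Z$. The generating function $Z$ is the limit of the iterates of $\Phi$ started at $0$. Consequently, at $x=R$ and $w,s>0$, it is bounded by any nonnegative solution of the system.

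We will also use \eqref{eq:E} in the equivalent form
\begin{equation}\label{eq:K}
1+\bK_{ij}=(1+\bD_{ij})\big(1-\psi(D)+[f(\bK\bV)\bK]_{ij}\big),\qquad f(\zeta)=\psi(\zeta)/\zeta .
\end{equation}
It follows from $\bK=\bD+\bE+\Sigma$ and $\bL=(1+x\bK\bV)^{-1}\bK$. Let $\nu=\operatorname{tr}\bV$. When $s=1$ the types play no role, and we write $\bK=K\bJ$, $\bL=L\bJ$ and $N_0=N_1=N$.

\begin{lem}\label{lem:crit}
Let $x=R$.
\begin{enumerate}
\item[(a)] At $(w,s)=(y,1)$, the series $Z$ and $\partial_wZ$ converge. There $\nu=1/(1-t)$, $\nu K=\zeta_*$, $N=N_*$, and
\begin{equation}\label{eq:values}
R(\nu-1)L=\frac{t(1-t)}{1+3t},\qquad R(\nu-1)(D-S)=\frac{3t(1-t)}{(3+t)(1+3t)} .
\end{equation}
\item[(b)] There is a function $w(h)=y\exp(-\beta h+O(h^2))$ such that $a_1(R,w(h),e^h)$ is bounded for real $h$ near $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\zeta\le\zeta_*$ close to $\zeta_*$, define numbers
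\[
\nu=\frac{U(\zeta)}q,\quad K=\frac\zeta\nu,\quad L=\frac K{1+R\zeta},\quad N=\frac R2(\nu-1)(L+D-S),\quad w=\nu e^{-N}-1 .
\]
By \eqref{eq:K}, the vector $Z_\zeta=(e^N-1,\,we^N,\,(L-D+S)\bJ)$ solves the system at $(w,1)$. At $\zeta=\zeta_*$, Lemma~\ref{lem:F} and $R\zeta_*=(1-t)/(4t)$ give the values listed in (a). Hence $w=y$ and $Z_*:=Z_{\zeta_*}$ is positive. They also give, for left derivatives at $\zeta_*$,
\[
\frac{\zeta\nu'}\nu=\frac{\zeta L'}L=\frac{2t}{1+3t},\qquad0<N'\le N_*\Big(\frac1t+1\Big)\frac{\nu'}\nu<\frac{\nu'}\nu .
\]
So $w'>0$, and all entries of $Z_\zeta'$ are positive.

The Jacobian $\Phi'=\partial_Z\Phi(Z_*,y,1)$ is finite, because $\sum\ell F_\ell\zeta_*^\ell<\infty$. It is nonnegative and irreducible. Pairing $Z_\zeta'=\Phi'Z_\zeta'+w'\partial_w\Phi$ with its left Perron vector shows that its spectral radius is less than one. For $0<w\le y$, the generating function $Z(w)$ at $s=1$ is at most $Z_*$. Monotonicity of the derivatives of $\Phi$ gives
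\[
0\le Z_*-Z(w)\le\Phi'\,(Z_*-Z(w))+(y-w)\,\partial_w\Phi(Z_*,y,1).
\]
Therefore $Z_*-Z(w)=O(y-w)$, which proves (a).

(b) Put $p=y/(1+y)$ and let $\pi$ be the row vector $(1-p,p)$. At $(Z_*,y,1)$ the matrix $\bK\bV=\zeta_*\one\pi$ has the simple eigenvalues $\zeta_*$ and $0$. Near this point its eigenvalues $\zeta,\tilde\zeta$ and the spectral projection $\Pi$ for $\zeta$ are analytic, and
\begin{equation}\label{eq:calc}
f(\bK\bV)=f(\zeta)\Pi+f(\tilde\zeta)(1-\Pi)
\end{equation}
for any power series $f$ converging at $\zeta$. In $\Theta$, replace $F(\zeta)/\zeta$ at the larger eigenvalue by its tangent line at $\zeta_*$. This gives an analytic system with Jacobian $\Phi'$, which agrees with the original one wherever $\zeta=\zeta_*$. By the implicit function theorem it has an analytic solution near $(y,1)$, and $\partial_w\zeta=1/w'(\zeta_*)\ne0$ there. So $\{\zeta=\zeta_*\}$ is an analytic curve $(w(h),e^h)$. Along it we have a bounded positive solution of the original system, and this bounds $a_1$.

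It remains to find the slope. Let a dot denote $d/dh$ at $0$ along the curve, and set $(k_0,k_1)=\pi\dot\bK$. Since $\zeta$ is constant and $\pi\dot\Pi\one=0$, \eqref{eq:calc} shows that the derivative of $\pi f(\bK\bV)\bK$ is $f(\zeta_*)(k_0,k_1)$. Also $\pi\dot\bD=(0,p(1+D)/2)$. Thus \eqref{eq:K} yields
\[
k_j\Big(1-(1+D)\frac{\psi(\zeta_*)}{\zeta_*}\Big)=\frac{jp(1+K)}2 .
\]
The bracket equals $(1+D)q/K$. Hence
\[
k_0=0,\qquad k_1=pK\chi,\qquad\chi:=\frac{1+K}{2q(1+D)}=\frac{(1+t)^2(1+3t)^2}{32t^3(1+2t)} .
\]
From $0=\dot\zeta=p\nu k_1+K\dot\nu$ we get $\dot\nu=-p^2\chi\nu$. Taking $f(\zeta)=1/(1+R\zeta)$ gives $\pi\dot\bL=(0,pL\chi)$. Since $N_i=\frac R2\sum_ja_j(\bL_{ij}+\bD_{ij}-S)$, it follows that
\[
(1-p)\dot N_0+p\dot N_1=\frac{R\nu p^2}2\Big(\frac{1+D}2-\chi(D-S)\Big).
\]
Finally, $\nu=e^{N_0}+we^{N_1}$ gives $\dot\nu/\nu=p\dot w/y+(1-p)\dot N_0+p\dot N_1$. Therefore
\[
-\frac{\dot w}y=p\Big[\chi\Big(1-\frac{R\nu(D-S)}2\Big)+\frac{R\nu(1+D)}4\Big],
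\]
which is \eqref{eq:beta} after substituting the values in (a).
\end{proof}

\subsection{Proof of Proposition \ref{ppn:tri}}

Let $B^\bullet(x,w,s)$ count planar blocks (including the single edge) with an unlabelled root $u$ and weight $w^{d_u}s^{T_u}$. Choosing a neighbor of $u$ as second pole gives $w\partial_wB^\bullet=xa_1$. Planar graphs with a distinguished vertex are therefore counted by
\[
zG(z)\exp(B^\bullet)\le zG(z)\exp(xa_1),\qquad x=C^\bullet(z),
\]
where the inequality is coefficientwise.

Iterating $\Phi$ expands $\exp(xa_1)$ as a sum of monomials $\mathfrak m$ in $w,s$ and the atoms, with positive coefficients. Let $d$ and $T$ be the exponents of $w$ and $s$ in $\mathfrak m$, so that $T\le3d$. Let $\mu(\mathfrak m)$ be its value, coefficient included, at $x=R$, $w=s=1$. Let $\sigma$ be its degree when $x$ has degree $1$, $F_\ell$ has degree $\ell-1$, and the other variables have degree $0$. By induction on the iteration, the number of factors $S,I$ is at most $2\sigma$ in a monomial of $a_0,a_1,\Sigma,\Theta$, and at most $2\sigma+1$ in a monomial of $\bK,\bL$. So Lemmas~\ref{lem:known} and~\ref{lem:transfer} give
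\begin{equation}\label{eq:mono}
\E\big[\one\{d_1=k\}e^{h(T_1-\beta k)}\big]\lesssim\sum_{\mathfrak m:\,d=k}(1+\sigma)^{39}e^{h(T-\beta k)}\mu(\mathfrak m).
\end{equation}

We claim that $\sum\theta^\sigma\mu(\mathfrak m)<\infty$ for $\theta=(1+y)/2>1$. This sum is governed by the system at $w=s=1$ with $x$ replaced by $\theta R$ and $F_\ell$ by $\theta^{\ell-1}F_\ell(R)$, while $S,I$ keep their values at $R$. Evaluate this modified map at $1+a_0=a_1=e^{N_*}$, with $\bE$ as in $Z_*$. Then $\theta\operatorname{tr}\bV=1/(1-t)$. So the positive terms of $\Sigma$ are as at $(Z_*,y,1)$, while the subtracted terms have grown. Thus $\Sigma$, then $\bK=\bD+\bE+\Sigma$, and then $\Theta$ do not exceed their values at $(Z_*,y,1)$. The same holds for $N$, because $\theta(a_0+a_1)\le1/(1-t)-1$. The modified map therefore does not increase this point, which consequently bounds all iterates from $0$. This proves the claim.

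By the claim, if $M$ is a large constant and $|h|\le1$, the terms of \eqref{eq:mono} with $\sigma>Mk$ sum to $O(e^{3k}\theta^{-Mk/2})=O(y^{-k})$. By Lemma~\ref{lem:crit}(b), the other terms sum to $O(k^{39}w(h)^{-k}e^{-h\beta k})$. This is the required bound. \qed

\medskip
The matching lower bound is attained by graphs of polynomial size in $k$.

\begin{lem}\label{lem:small}
There is $C$ such that, for every large $k$, there are $m\le k^C$ and a family $\mathcal H$ of rooted connected planar graphs on $[m]$ with $|\mathcal H|\rho^m/m!\ge k^{-C}y^{-k}$, in each of which the root $u$ has $d_u=k$ and $|T_u-\beta k|\le C\sqrt{k\log k}$.
\end{lem}

\begin{proof}
Take $x=R$ and $s=1$, and consider the series $\zeta(w)=\nu(w)K(w)$. By Lemma~\ref{lem:crit}(a), $\zeta(yw)/\zeta_*$ is the generating function of a probability law with finite mean and an atom at $1$. By the renewal theorem, the random walk with this step law has an expected number of visits to $k$ that is bounded away from zero. By Chernoff's bound, visits after time $Ck$ contribute $o(1)$. Since $K\ge D$ coefficientwise, Lemma~\ref{lem:F} gives
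\[
[w^k]\Theta_{11}\ge D\sum_\ell F_\ell\,[w^k]\zeta(w)^{\ell-1}\gtrsim k^{-5/2}y^{-k}.
\]
By \eqref{eq:E} and \eqref{eq:a}, $a_1\ge\frac R2w^2\Theta_{11}$ coefficientwise. Hence $[w^k]\rho\exp(B^\bullet)\gtrsim k^{-7/2}y^{-k}$. This is the total weight of rooted connected planar graphs with root degree $k$, when a graph on $m$ vertices has weight $\rho^m/m!$.

The rooted graphs on $m$ vertices with a given property have weight $O(m^{-5/2})$ times its probability in $(\cP_m,1)$. Apply Proposition~\ref{ppn:tri} with $h=0$ and with $h=\pm\sqrt{\log k/k}$. For large $C$, the graphs with $m>k^C$ or $|T_u-\beta k|>C\sqrt{k\log k}$ have total weight $O(k^{-4}y^{-k})$. Discard them, and choose the value of $m$ with the largest remaining weight.
\end{proof}

\subsection{Proof of Proposition \ref{ppn:co}}

Consider a network with non-adjacent poles $u,v$. Call a common neighbor $m$ of the poles \emph{outer} if the path $umv$ and the root edge bound a face in some embedding. A \emph{cell} is such a network together with an ordered pair of distinct outer vertices. Let $\mathcal Q$ be the generating function of cells at $x=R$, with weight $y^{d_u}$.

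\begin{lem}\label{lem:cell}
The number $\kappa=\mathcal Q/(Ry)$ satisfies $\kappa y^2<0.9$.
\end{lem}

\begin{proof}
An outer vertex is also outer in its component. In a series network the poles have at most one common neighbor. In an $h$-network an outer vertex belongs to the core and forms a facial triangle with the root edge, so there are at most two. Let $N^s$ and $N^h$ be the two terms of $N$ in \eqref{eq:a} at $(R,y,1)$. The two distinguished vertices lie in different components or in the same $h$-network, so
\[
\mathcal Q\le e^{N_*}\big((N^s+2N^h)^2+2N^h\big).
\]
By \eqref{eq:values},
\[
N^s+2N^h=\frac{t(1-t)}{1+3t}<0.082,\qquad2N^h=\frac{t^2(1-t)}{(3+t)(1+3t)}<0.0141 .
\]
As $e^{N_*}<1.08$ and $Ry>0.0567$, we get $\kappa<0.4$. Finally $y^2<2.25$.
\end{proof}

For $r\ge0$ let
\[
\mathcal Z_r(n)=\frac{\rho^n}{n!}\sum y^{d_u+2\co(u,v_1)+\dots+2\co(u,v_r)},
\]
summed over planar graphs $H$ on $[n]$ with $\Delta(H)\le M$ and distinct vertices $u,v_1,\dots,v_r$ with all $\co(u,v_i)\ge3$. Vertices with $\co(u,v)\le2$ contribute at most $2r$ to $\tau_r(u)$. So it suffices to prove $\mathcal Z_r(n)\le C_rM^{C_r}n^{-5/2}$ for every $r$. For $r=0$ this follows from Proposition~\ref{ppn:tri}. We use induction on $r$.

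Let $v=v_r$, and let $B$ be the block containing $u$ and $v$. Fix an embedding of $B$ in the sphere, omitting the edge $uv$ if present. The paths of length two from $u$ to $v$ cut the sphere into $\co(u,v)$ cyclically ordered quadrilaterals. The subgraph in each closed quadrilateral is $2$-connected, and it is a cell whose outer pair consists of the two corners other than $u,v$. From each vertex of $B$ hangs a rooted connected graph. The \emph{size} of a cell is the total number of vertices in the graphs hanging from its internal vertices.

Protect a cell of largest size, and every cell containing one of $v_1,\dots,v_{r-1}$. At most $2r$ cells are protected, and the others form at most $2r$ maximal runs. Delete all vertices and edges strictly inside the quadrilateral bounding each run, together with the graphs hanging from the deleted vertices. Keep the edge $uv$ if it is present. The resulting subgraph $H'$ of $H$ has $n'\ge n/(M+1)$ vertices.

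For $i<r$ the number $\co(u,v_i)$ is unchanged. Indeed, if $v_i\in B$, every path of length two from $v_i$ to $u$ uses only edges of protected cells and possibly $uv$. Otherwise these paths lie in the graph hanging from $u$.

To recover $H$ from $(H',u,v_1,\dots,v_{r-1})$, we specify $v$ and the ends of the runs, in $O_r(M^{4r+2})$ ways, and then the deleted labelled contents. Give each deleted vertex weight $\rho$ and each deleted edge at $u$ weight $y$. Summing over hanging graphs turns the weight of a deleted vertex of $B$ into $C^\bullet(\rho)=R$. A cell without its two outer vertices and their edges to the poles has weight $\mathcal Q/(Ry)^2$. A run of $j$ cells has $j-1$ junction vertices, each of weight $Ry$. The possible contents of the run therefore have total weight at most $\kappa^j/(Ry)$. The factor $y^{2\co(u,v)}$ adds $y^2$ per cell. By the product rule for exponential generating functions,
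\[
\mathcal Z_r(n)\le C_rM^{4r+2}\Big(1+\frac1{Ry}\sum_{j\ge1}(\kappa y^2)^j\Big)^{2r}\max_{n/(M+1)\le n'\le n}\mathcal Z_{r-1}(n').
\]
The series converges by Lemma~\ref{lem:cell}, and the induction is complete. \qed

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

We first show that balls in $\cP_n$ are small and that vertices of high degree are rarely close to each other. We then compare the spectrum with a diagonal matrix of local quantities. Write $\Lambda=\log n$, and let $B_i(u)$ be the ball of radius $i$ around $u$. From now on $n$ is large.

\subsection{Geometric Properties}

The following lemma uses a variant of the vertex splitting of \cite{MR}.

\begin{lem}\label{lem:split}
\begin{enumerate}
\item[(a)] For every $K$ there is $b_0$ such that the event
\[
\cE=\Big\{\sum_{v\in B_4(u)}d_v\le b_0\Lambda\text{ for all }u\Big\}
\]
has probability at least $1-n^{-K}$.
\item[(b)] For all $M\ge1$,
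\[
\E\Big[\one\{\Delta\le M\}\sum_{u,v:\ 1\le\operatorname{dist}(u,v)\le3}y^{d_u}(1+\rho)^{d_v}\Big]\le CM^Cn .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix an embedding of each planar graph, and let $W$ be a set of vertices. Around $v\in W$, the edges leaving $W$ form runs of consecutive edges. If all edges at $v$ leave $W$, cut their cyclic order at a fixed place to get one run. As $W$ spans at most $3|W|$ edges, there are at most $7|W|$ runs in total.

A \emph{splitting} divides each run into nonempty intervals. For each interval at $v$, it creates a new vertex adjacent to $v$ and moves the edges of the interval from $v$ to that vertex. The result is simple and planar. Given $W$, the original graph and the intervals are recovered by contracting the edges leaving $W$. A splitting with $a$ new vertices can be labelled by $[n+a]$ in $(n+a)!/n!$ ways that preserve the order of the old labels. If each new vertex has weight $\rho$, the divisions of a run of $m$ edges have total weight $\rho(1+\rho)^{m-1}$.

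For (a), take $W=B_i(u)$, and let $e(W)$ be the number of edges leaving it. The set $W$ is still the ball of radius $i$ after splitting, so the operation is injective on rooted graphs. Lemma~\ref{lem:known} gives
\[
\E\sum_u(1+\rho)^{e(B_i(u))}\Big(\frac\rho{1+\rho}\Big)^{7|B_i(u)|}\lesssim n^{7/2}\sum_{a\ge0}(n+a)^{-5/2}\lesssim n^2 .
\]
By Markov's inequality, with probability at least $1-n^{-K}$ we have $e(B_i(u))\le C_K(|B_i(u)|+\Lambda)$ for all $u$ and $0\le i\le4$. Then $|B_5(u)|=O_K(\Lambda)$ by induction, and the degrees in $B_4(u)$ sum to at most $6|B_5(u)|$.

For (b), take $W=\{v\}$. A splitting adds at most $M$ vertices and preserves $d_u$. Afterwards the maximum degree is at most $M+1$ and $v\in B_4(u)$, so there are $O(M^4)$ choices of $v$ given $u$. The same count bounds the expectation by
\[
CM^4\sum_{a\le M}\E\Big[\sum_u\one\{d_u\le M\}\,y^{d_u}\Big],
\]
where the $a$-th expectation is taken in $\cP_{n+a}$. Proposition~\ref{ppn:tri} finishes the proof.
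\end{proof}

\subsection{Reduction to Local Statistics}

Given a graph and $\lambda>0$, let $X=\{u:d_u>\lambda^2/48\}$ and let $Y$ be its complement. Write the adjacency matrix as
\[
A=\begin{pmatrix}A_X&\Gamma\\\Gamma^\top&A_Y\end{pmatrix}.
\]
A vertex $u\in X$ is \emph{crowded} if $B_3(u)$ contains another vertex of $X$. The main structural statement is deterministic.

\begin{lem}\label{lem:schur}
For every $b\ge1$ there are $r$ and $b'$ such that the following holds for all large $\lambda$. If a planar graph satisfies $\sum_{v\in B_4(u)}d_v\le b\lambda^2$ for every $u$, then $\|A_Y\|\le\lambda/2$ and
\begin{equation}\label{eq:schur}
\pm\lambda A_X+\lambda\,\Gamma(\lambda\mp A_Y)^{-1}\Gamma^\top\preceq\operatorname{diag}(Q_u^\pm)_{u\in X},
\end{equation}
where
\[
Q_u^\pm=d_u+\frac32\tau_r(u)\pm\frac{2T_u}\lambda+b'\lambda\,\one\{u\text{ is crowded}\}.
\]
In particular, after deleting the vertices $u\in X$ with $Q_u^\pm>\lambda^2$, the largest eigenvalue of $\pm A$ is at most $\lambda$.
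\end{lem}

Now let $\lambda$ satisfy \eqref{eq:range}. Constants may depend on $\delta$, which we are free to decrease. Fix $K\ge1$ so large that $n^{-K}\le\cN_\pm(\lambda)$ throughout \eqref{eq:range}, and take $\cE$ from Lemma~\ref{lem:split}. On $\cE$ we have $\Delta\le b_0\Lambda$, and Lemma~\ref{lem:schur} applies with a constant $b$. The next two lemmas count the relevant vertices from above and from below.

\begin{lem}\label{lem:upper}
Uniformly for $|\xi|\le\lambda$,
\[
\E\big[\one_\cE\,\#\{u\in X:Q_u^\pm>\lambda^2+\xi\}\big]\le\Lambda^C\cN_\pm(\lambda)\,y^{-\xi}.
\]
\end{lem}

\begin{lem}\label{lem:lower}
Let $W_n^\pm$ be the number of non-isolated vertices of $\cP_n$ with $\sqrt{d_u}\pm T_u/d_u>\lambda$.
\begin{enumerate}
\item[(a)] For every integer $1\le j\le\Lambda^{-C}\cN_\pm(\lambda)$, we have $\P(W_n^\pm<j)\le Ce^{-j}$.
\item[(b)] For some $m\le\Lambda^C$, we have $\P(W_n^\pm\ge1)\ge\Lambda^{-C}\cN_\pm(\lambda)\,\P(W_{n-m}^\pm=0)$.
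\end{enumerate}
\end{lem}

We deduce the theorem before proving these three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $j\le2n^{1-\delta}$ be a power of two, and let $\mu_j$ be the $j$-th largest eigenvalue of $\pm A$. The values of $\lambda$ below satisfy \eqref{eq:range} with a smaller $\delta$. Let $C$ be large enough for Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

First choose $\lambda$ with $\cN_\pm(\lambda)=j\Lambda^{-C-2}$. With probability $1-O(\Lambda^{-2})$, the event $\cE$ holds and fewer than $j$ vertices have $Q_u^\pm>\lambda^2$. By Lemma~\ref{lem:schur} and interlacing, $\mu_j\le\lambda$.

Next choose $\lambda$ with $\cN_\pm(\lambda)=j\Lambda^{C+2}$. With probability $1-O(\Lambda^{-2})$, the event $\cE$ holds and $W_n^\pm\ge\lfloor j\Lambda^2\rfloor$. Balls of radius $3$ then have $O(\Lambda)$ vertices, so we can select $j$ of the counted vertices at mutual distance at least $4$. For each selected $u$, take the vector equal to $\sqrt{d_u}$ at $u$, to $\pm1$ on its neighbors, and to zero elsewhere. Its Rayleigh quotient for $\pm A$ is
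\begin{equation}\label{eq:test}
\sqrt{d_u}\pm T_u/d_u>\lambda .
\end{equation}
The supports are disjoint and no edge joins two of them, so $\mu_j>\lambda$.

Both choices of $\lambda$ equal $\sqrt{c\log(n/j)}\pm\beta+O(\log\Lambda/\sqrt\Lambda)$. Take a union bound over the $O(\Lambda)$ powers of two and the two signs. Monotonicity in $j$ covers the remaining indices.
\end{proof}

\subsubsection*{\textbf{Proof of Lemma \ref{lem:schur}}}

As in \cite{Hayes}, orient the graph induced on $Y$ with out-degrees at most $3$. The matrix of this orientation has row sums at most $3$ and column sums at most $\lambda^2/48$, hence norm at most $\lambda/4$. So $\|A_Y\|\le\lambda/2$, and therefore
\[
\lambda(\lambda\mp A_Y)^{-1}\preceq1\pm\lambda^{-1}A_Y+2\lambda^{-2}A_Y^2 .
\]
The left side of \eqref{eq:schur} is thus at most
\begin{equation}\label{eq:four}
\pm\lambda A_X+\Gamma\Gamma^\top\pm\lambda^{-1}\Gamma A_Y\Gamma^\top+2\lambda^{-2}\Gamma A_Y^2\Gamma^\top .
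\end{equation}
Every real symmetric matrix $M$ satisfies $M\preceq\operatorname{diag}(M_{uu}+\sum_{v\ne u}|M_{uv}|)$. We estimate this quantity for the four terms of \eqref{eq:four}. Each ball of radius $4$ contains at most $h=48b$ vertices of $X$. Put $r=\lceil8hb\rceil$.

The first term contributes $0$ if $u$ is not crowded, and at most $h\lambda$ otherwise. The second contributes at most $d_u+\tau_r(u)$. The third contributes exactly $\pm2T_u/\lambda$ if $u$ is not crowded. In general, row $u$ of $\Gamma A_Y\Gamma^\top$ has at most $h$ nonzero entries. Each of them, and also $2T_u$, is at most $\sum_{v\sim u}d_v\le b\lambda^2$. So for crowded $u$ the third term contributes at most $\pm2T_u/\lambda+(h+1)b\lambda$.

For the fourth term, let $s_m$ be the sum of column $m\in Y$ of $\Gamma A_Y$. It counts the edges between $X\cap B_2(m)$ and the neighbors of $m$ in $Y$. These edges form a bipartite planar graph, so $s_m\le2(d_m+h)\le\lambda^2/8$ for large $\lambda$. Counting walks of length two from $X\cap B_4(u)$ gives $\sum_{m\in Y\cap B_2(u)}s_m\le hb\lambda^2$. Apart from the $r$ largest, all values $\co(u,m)$ are at most $\tau_r(u)/r$. Hence row $u$ of $\Gamma A_Y^2\Gamma^\top$ has sum at most
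\[
\sum_{m\in Y}\co(u,m)s_m\le\tau_r(u)\Big(\frac{\lambda^2}8+\frac{hb\lambda^2}r\Big)\le\frac{\lambda^2}4\tau_r(u).
\]
This proves \eqref{eq:schur} with $b'=h+(h+1)b$. The last assertion follows by restricting \eqref{eq:schur} to the remaining vertices of $X$ and applying the Schur complement criterion to $\lambda\mp A$. \qed

\subsubsection*{\textbf{Proof of Lemma \ref{lem:upper}}}

Put
\[
k=\frac{\lambda^2+\xi}{1\pm2\beta/\lambda}=(\lambda\mp\beta)^2+\xi+O(1),
\]
so that $ny^{-k}\asymp\cN_\pm(\lambda)y^{-\xi}$. If $Q_u^\pm>\lambda^2+\xi$ and $d_u+2\tau_r(u)\le k$, then
\[
\pm\frac{2(T_u-\beta d_u)}\lambda+b'\lambda\one\{u\text{ is crowded}\}>\Big(1\pm\frac{2\beta}\lambda-\frac34\Big)(k-d_u)\ge\frac{k-d_u}8 .
\]
Since $T_u\le3d_u$, every vertex to be counted satisfies one of the following:
\begin{enumerate}
\item $d_u+2\tau_r(u)>k$;
\item $d_u\le k$ and $d_u\pm16(T_u-\beta d_u)/\lambda>k$;
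\item $u$ is crowded and $d_u\ge k-C\lambda$.
\end{enumerate}
On $\cE$, each case has expected count at most $\Lambda^Cny^{-k}$. For (1) this is Proposition~\ref{ppn:co}. For (2), apply Proposition~\ref{ppn:tri} with $h=\pm16(\log y)/\lambda$. The indicator of the event is at most $\one\{d_u\le k\}y^{d_u-k}e^{h(T_u-\beta d_u)}$, and $h^2k=O(1)$. For (3), Lemma~\ref{lem:split}(b) gives the bound with the extra factor $y^{C\lambda}(1+\rho)^{-\lambda^2/48}\le1$. \qed

\subsubsection*{\textbf{Proof of Lemma \ref{lem:lower}}}

We adapt the counting of pendant subgraphs in \cite{MSW}. Apply Lemma~\ref{lem:small} with $k=\lceil(\lambda\mp\beta)^2+\log\lambda\rceil$, and put $\omega=|\mathcal H|\rho^m/m!$. Then $k<m\le\Lambda^C$, $\omega<1$ and $n\omega\ge\Lambda^{-C}\cN_\pm(\lambda)$. If a member of $\mathcal H$ is attached to another graph by one edge at its root $u$, then $u$ is counted by $W^\pm$, because
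\[
\sqrt{k+1}\pm\frac{T_u}{k+1}\ge\lambda+\frac{\log\lambda}{3\lambda}-O\Big(\frac{\sqrt{\log\lambda}}\lambda\Big)>\lambda .
\]

Take a graph on $n$ vertices with $W^\pm<j$, choose $j$ distinct vertices, and attach a member of $\mathcal H$ to each. Including the distribution of the labels $[n+jm]$ among the parts, the number of constructions is
\[
\P(W_n^\pm<j)\,g_n\binom nj|\mathcal H|^j\frac{(n+jm)!}{n!\,m!^j}.
\]
The resulting graph has $j\le W^\pm\le j(m+2)$. The construction is recovered from the $j$ roots and their attaching edges. So each graph arises at most $\binom{j(m+2)}jm^j\le(3em^2)^j$ times. By Lemma~\ref{lem:known},
\[
\P(W_n^\pm<j)\Big(\frac{n\omega}{3em^2j}\Big)^j\le C\,\P(W_{n+jm}^\pm\ge j).
\]
Part (a) follows since the bracket is at least $e$ in the stated range. For (b), take $j=1$ and replace $n$ by $n-m$. \qed

\section{Proofs of Theorems \ref{thm:tails} and \ref{thm:loc}}\label{sec:tails}

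As before, $\mu_j$ is the $j$-th largest eigenvalue of $\pm A$.

\subsection{Proof of Theorem \ref{thm:tails}}

Write $\mathcal I(\lambda)=-\log\P(\mu_1\le\lambda)$ and $\cN=\cN_\pm(\lambda)$, and let $C_0$ be a large constant. By \eqref{eq:test}, $W_n^\pm\ge1$ implies $\mu_1>\lambda$.

\smallskip
\noindent\emph{Case} 1: $\cN\le\Lambda^{-C_0}$. Lemmas~\ref{lem:schur} and~\ref{lem:upper} give
\[
\P(\mu_1>\lambda)\le\Lambda^C\cN+n^{-K}\le2\Lambda^C\cN=o(1),
\]
so $\mathcal I(\lambda)\le4\Lambda^C\cN$. The same estimate for $\cP_{n-m}$ shows that $\P(W_{n-m}^\pm=0)\ge1/2$. Lemma~\ref{lem:lower}(b) then gives $\mathcal I(\lambda)\ge\P(W_n^\pm\ge1)\ge\frac12\Lambda^{-C}\cN$.

\smallskip
\noindent\emph{Case} 2: $\cN\ge\Lambda^{C_0}$. Lemma~\ref{lem:lower}(a) gives $\mathcal I(\lambda)\ge\frac12\Lambda^{-C}\cN$. Conversely, by Lemma~\ref{lem:upper}, at least half of the planar graphs on $[n]$ lie in $\cE$ and have at most $3\Lambda^C\cN$ vertices with $Q_u^\pm>\lambda^2$. Delete all edges at these vertices. This removes at most $m=3b_0\Lambda^{C+1}\cN$ edges, and by Lemma~\ref{lem:schur} it leaves a planar graph with $\mu_1\le\lambda$. Each graph is obtained at most $n^{2m}$ times. Hence $\mathcal I(\lambda)\le\log2+2m\Lambda$.

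\smallskip
\noindent\emph{Case} 3: $\Lambda^{-C_0}<\cN<\Lambda^{C_0}$. The function $\mathcal I$ is monotone, so it lies between its values at the two ends of this range. Both are $e^{O(\log\Lambda)}$ by the previous cases. \qed

\subsection{Proof of Theorem \ref{thm:loc}}

Choose $\lambda$ with $\cN_\pm(\lambda)=\Lambda^{C_1}$. For large $C_1$, Theorem~\ref{thm:rigid} gives $\mu_j>\lambda$ and $\|A\|\le2\lambda$ with high probability. Let $\xi=C_2\log\Lambda$ with $C_2$ large, and fix $\eta>0$. By Lemma~\ref{lem:upper}, with high probability $\cE$ holds, every $u\in X$ has $Q_u^\pm\le\lambda^2+\xi$, and the set
\[
X_0=\{u\in X:Q_u^\pm>\lambda^2-\xi/\eta\}
\]
has at most $\Lambda^{C(\eta)}$ elements.

Let $\phi$ be a unit eigenvector of $\pm A$ for $\mu_j$. The eigenvalue equation reads
\begin{equation}\label{eq:eig}
\phi_Y=\pm(\mu_j\mp A_Y)^{-1}\Gamma^\top\phi_X,\qquad\mu_j\phi_X=\pm A_X\phi_X+\Gamma(\mu_j\mp A_Y)^{-1}\Gamma^\top\phi_X .
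\end{equation}
As $(\mu_j\mp A_Y)^{-1}\preceq(\lambda\mp A_Y)^{-1}$, \eqref{eq:schur} implies $\sum_{u\in X}(Q_u^\pm-\lambda^2)\phi_u^2\ge0$. Hence $\|\phi_{X\setminus X_0}\|^2\le\eta$.

In the first equation of \eqref{eq:eig}, replace $\phi_X$ by $\phi_{X_0}$ and keep only the first $i$ terms of the Neumann series. Since $\|A_Y\|\le\lambda/2$ and $\|\Gamma\|\le2\lambda$, this shows that $\phi$ is within $5\sqrt\eta+4\cdot2^{-i}$ of a vector supported within distance $i$ of $X_0$. Choose $\eta$ and $i$ so that this is at most $\varepsilon$. The support has at most $\Lambda^{C(\eta)}(1+b_0\Lambda)^i$ vertices. \qed

\section{Refinements and Open Problems}

\subsection{Other Planar Models}

The graph $\cP_n$ is connected with probability bounded away from zero \cite{GN}. So Theorems~\ref{thm:rigid} and~\ref{thm:loc} also hold for the uniform connected planar graph. Lemma~\ref{lem:schur} applies to any planar graph with small balls, but Lemma~\ref{lem:cell} depends on the constants of our model. We do not know whether $\lambda_1\sim\sqrt\Delta$ for the uniform planar graph with $\lfloor an\rfloor$ edges, for every $a\in(1,3)$.

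\subsection{Fluctuations}

Theorem~\ref{thm:rigid} does not identify a limit law. The test vector in \eqref{eq:test} suggests that changing $d_u$ by one, and changing $T_u$ by $\sqrt{d_u}$, both move an eigenvalue by an amount of order $1/\sqrt{\log n}$. We therefore expect Poisson statistics on this scale, with an intensity that combines a geometric law for the degree with a Gaussian law for the triangles. We also expect the top eigenvector to be centered at a single vertex, which need not have maximum degree. These statements remain open.

\appendix

\section{Proofs of Technical Lemmas}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:F}}

We first derive the identity
\begin{equation}\label{eq:quad}
\zeta(U-q)=(1+x\zeta)\,U\,\big(U+q(\zeta-1-D)\big),\qquad U=U(\zeta),
\end{equation}
from two classical decompositions of maps \cite{BT,Tutte}.

A \emph{plane network} is a rooted nonseparable planar map with at least two edges, multiple edges allowed, with the root edge removed. Give it weight $x$ per internal vertex, $q$ per edge, and a further $\nu$ per internal vertex on the root face. For the moment $x,q,\nu$ are independent variables, $K(\nu)$ is the generating function of plane networks, and $D$ stands for $K(1)$, also in the definition of $F_\ell$. Put $\zeta=\nu K(\nu)$.

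The parallel constituent next to the root face is an edge, a series network or an $h$-network, and the rest is empty or arbitrary. So $K=(1+D)(q+\psi(\zeta)/\nu)$, that is, $U(\zeta)=q\nu$. In particular $U(D)=q$.

The non-series plane networks are counted by $K/(1+x\zeta)$. Such a network is also a nonseparable loopless map, possibly one edge, with two distinct poles on its outer face. Rooted at the outer edge leaving the first pole, these maps are counted by $q(1+K(\nu))$, where $\nu^j$ corresponds to $j+2$ outer vertices. Choosing the second pole replaces $\nu^j$ by $1+\nu+\dots+\nu^j$. Hence
\[
\frac K{1+x\zeta}=q\,\frac{\nu(1+K)-(1+D)}{\nu-1}.
\]
Substituting $K=\zeta/\nu$ and $\nu=U/q$ gives \eqref{eq:quad}.

At $x=0$ we have $D=q/(1-q)$ and $\zeta=\nu D$, so $(x,D,\zeta)$ can be taken as independent variables. The coefficient of each power of $x$ in \eqref{eq:quad} is a polynomial in $\zeta$, $D$ and $1/(1+D)$. The identity therefore remains valid when $D$ is the series $D(x)$ of Section~\ref{sec:prelim}, as we assume from now on.

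By \eqref{eq:quad}, the function $\Upsilon=\zeta-q(1+x\zeta)(\zeta-1-D)-2(1+x\zeta)U$ satisfies
\begin{equation}\label{eq:disc}
\Upsilon^2=P(\zeta):=\big(\zeta-q(1+x\zeta)(\zeta-1-D)\big)^2-4q\zeta(1+x\zeta).
\end{equation}
By \eqref{eq:D},
\begin{equation}\label{eq:q}
q=\frac D{1+D}+S-2\log\frac{1+D}2 .
\end{equation}
Now let $x=R$. Each $F_\ell(R)$ is finite by \eqref{eq:D}, and \eqref{eq:disc} holds as an identity of power series in $\zeta$. We have
\[
\frac D{1+D}=\frac{3t^2}{1+2t},\qquad S=\frac{9t^2(1-t)}{(3+t)(1+3t)^2},
\]
and \eqref{eq:t} evaluates the logarithm in \eqref{eq:q}. This gives $q=16t^3/(1+3t)^2$. With these values the quartic factors as
\[
P(\zeta)=q^2(1+D)^2\Big(1-\frac\zeta{\zeta_*}\Big)^3\Big(1-\frac{t^2\zeta}{(1+2t)^2\zeta_*}\Big),
\]
as one checks by comparing coefficients.

Since $\Upsilon(0)=q(1+D)>0$, the function $F(\zeta)$ is $\sqrt{P(\zeta)}/(2+2R\zeta)$ plus a rational function whose only possible pole is $-1/R$. As $R\zeta_*<1$, singularity analysis gives $F_\ell\sim C\ell^{-5/2}\zeta_*^{-\ell}$ with $C>0$. Wheels show that every $F_\ell$ is positive. Finally $\Upsilon$ and $\Upsilon'$ vanish at $\zeta_*$. So $U$ agrees there to first order with
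\[
\frac\zeta{2(1+R\zeta)}-\frac{q(\zeta-1-D)}2,
\]
which gives the stated values of $U(\zeta_*)$ and $U'(\zeta_*)$. \qed

\subsection{Proof of Lemma \ref{lem:transfer}}

Let $\omega_0=\omega_1=1$, $\omega_2=|1-z/\rho|^{-1/2}$ and $\omega_3=|1-z/\rho|^{-3/2}$. For $f$ analytic in $|z|<\rho$, put
\[
\|f\|=\max_{0\le i\le3}\ \sup_{|z|<\rho}\frac{|f^{(i)}(z)|}{\omega_i(z)}.
\]
Cauchy's formula for $f'''$ on the circle $|z|=\rho(1-1/n)$ gives
\begin{equation}\label{eq:coef}
|[z^n]f|\lesssim\|f\|\,n^{-5/2}\rho^{-n}
\end{equation}
for $n\ge3$, and the bound is immediate for $n=1,2$.

We regard all series in $x$ as functions of $z$ through $x=C^\bullet(z)$. By Lemma~\ref{lem:known} and Cauchy's estimates, $zG(z)$ and $x$ have finite norm, and $D$ satisfies the analogous bounds in the variable $x$. The quotient $(R-C^\bullet(z))/(\rho-z)$ is continuous on the closed disc. It does not vanish there, since $(C^\bullet)'(\rho)>0$ and $\operatorname{Re}(R-C^\bullet(z))\ge\operatorname{Re}(\rho-z)$. So $D$ has finite norm by the chain rule.

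On the disc we have $|x|\le R$ and $|D-1|<0.1$. Hence $S$, $I$, $1/(1+D)$ and, by \eqref{eq:q}, $q$ have finite norm. Also $|\psi(D)|\le2\log\frac{1+D(R)}2<0.1$, so $|q|>0.3$. Therefore the coefficients of $P$ have finite norm, and $P(0)=q^2(1+D)^2$ is bounded away from zero.

By Lemma~\ref{lem:F} and the nonnegativity of coefficients, $F$ and $\Upsilon$ are jointly analytic for $|z|<\rho$ and $|\zeta|<\zeta_*$. Fix $z$ and $\ell$. Choose a radius in $[\zeta_*(1-1/\ell),\zeta_*)$ at distance at least $\zeta_*/(10\ell)$ from the moduli of the at most four roots of $P$. On the circle with this radius, $\ell^{-4}\lesssim|P|\lesssim1$. Differentiating $\Upsilon^2=P$ up to three times in $z$ gives, for $0\le i\le3$,
\[
|\partial_z^i\Upsilon|\lesssim|P|^{-5/2}\omega_i\lesssim\ell^{10}\omega_i .
\]
The same bound holds for $\partial_z^iF$, since $|1+x\zeta|\ge1-R\zeta_*>0$. Cauchy's formula on this circle and Lemma~\ref{lem:F} now give
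\[
\|F_\ell\|\lesssim\ell^{10}\zeta_*^{-\ell}\lesssim\ell^{13}F_\ell(R).
\]

Finally, suppose that the series $f_i$ have nonnegative coefficients and $\|f_i\|\le K_if_i(\rho)$ with $K_i\ge1$. Since $|f_i(z)|\le f_i(\rho)$, the Leibniz rule gives
\[
\Big\|\prod_if_i\Big\|\lesssim\Big(\sum_iK_i\Big)^3\prod_if_i(\rho).
\]
For the product in the lemma we may take $\sum_iK_i\lesssim(1+m)^{13}$, and \eqref{eq:coef} completes the proof. \qed

\end{document}
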